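\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{OBS}[THM]{Observation}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CON}[THM]{Conjecture}
\newcommand{\M}{\mathcal M}

\begin{document}
\title[Improper coloring and totally odd subdivisions]{Improper coloring of graphs with no totally odd clique subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subdivision is totally odd if each edge is replaced by a path of odd length. Graphs with no totally odd $K_t$ subdivision include all graphs with no odd $K_t$ minor and all graphs with no $K_t$ subdivision, and their chromatic number can be of order $t^2/\log t$. We determine their defective and clustered chromatic numbers up to a small additive constant. Every such graph has a $(t+1)$-coloring whose color classes induce subgraphs of bounded maximum degree, and a $(t+2)$-coloring whose monochromatic components have bounded size. At least $t-1$ colors are needed in both cases. The second theorem strengthens both the bound $2t-2$ of Steiner for odd minors and the bound $4t-9$ of Liu and Wood for subdivisions. We also show that no bound of the form $t+O(1)$ holds for clustered coloring when a totally even subdivision is excluded instead.

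\medskip
\noindent\textup{2020} \textit{Mathematics Subject Classification}: Primary: 05C15; Secondary: 05C83
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
All graphs are finite and simple. Hadwiger conjectured that graphs with no $K_t$ minor have chromatic number at most $t-1$. Two well-known strengthenings were proposed. One adds a parity condition to the minor, and the other replaces it by a subdivision.

\begin{CON}[Gerards and Seymour; see~{\cite[Section 6.5]{JT}}]\label{con:odd}
A graph with no odd $K_t$ minor has chromatic number at most $t-1$.
\end{CON}

\begin{CON}[Haj\'os]\label{con:hajos}
A graph with no $K_t$ subdivision has chromatic number at most $t-1$.
\end{CON}

All three conjectures are now known to be false. K\"uhn, Sauermann, Steiner, and Wigderson~\cite{KSSW} refuted Conjecture~\ref{con:odd} by a factor of $3/2-o(1)$. A counterexample to Hadwiger's conjecture appears in~\cite{OpenAI}, while Norin and Steiner~\cite{NS} proved that a linear bound does hold. Conjecture~\ref{con:hajos} was refuted by Catlin~\cite{Catlin}, and the correct order of magnitude is $t^2/\log t$, by results of Erd\H{o}s and Fajtlowicz~\cite{EF} and of Liu and Luo~\cite{LL}.

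The two strengthenings can be combined. A subdivision of $K_t$ is \emph{totally odd} if each of its $\binom t2$ linking paths has odd length. A graph that contains one has both a $K_t$ subdivision and an odd $K_t$ minor. Zang~\cite{Zang} and Thomassen~\cite{Thomassen} proved Toft's conjecture that graphs with no totally odd $K_4$ subdivision are $3$-colorable. For general $t$, Kawarabayashi~\cite{Kaw13} proved that $O(t^2)$ colors suffice; see also~\cite{JMNNQ}.

It is natural to ask how much of the bound $t-1$ survives when the coloring is allowed to be improper. A vertex coloring has \emph{defect} $d$ if each vertex has at most $d$ neighbors of its own color. It has \emph{clustering} $C$ if each monochromatic component has at most $C$ vertices. The \emph{defective} (\emph{clustered}) \emph{chromatic number} of a class is the least number of colors with which all of its members can be colored with bounded defect (clustering).

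Kang and Oum~\cite{KO} studied these parameters for graphs with no odd $K_t$ minor, and obtained the upper bounds $6t-9$ and $10t-13$, respectively. We show that $t+O(1)$ colors are enough, even when only a totally odd subdivision is excluded. We begin with defect.

\begin{THM}\label{thm:defect}
For every integer $t\ge3$ there is an integer $d$ such that every graph with no totally odd $K_t$ subdivision is $(t+1)$-colorable with defect $d$.
\end{THM}

For clustering, the best published bounds treat the two conjectures separately.

\begin{THM}\label{thm:known}
Let $t\ge3$.
\begin{enumerate}
\item \textup{(Steiner~\cite{Steiner})} Graphs with no odd $K_t$ minor have clustered chromatic number at most $2t-2$.
\item \textup{(Liu and Wood~\cite{LWhajos})} Graphs with no $K_t$ subdivision have clustered chromatic number at most $4t-9$.
\end{enumerate}
\end{THM}

Our main result covers both classes at once, and has the optimal leading coefficient.

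\begin{THM}\label{thm:cluster}
For every integer $t\ge3$ there is an integer $C$ such that every graph with no totally odd $K_t$ subdivision is $(t+2)$-colorable with clustering $C$.
\end{THM}

Already graphs with no $K_t$ minor need $t-1$ colors for bounded defect~\cite{EKKOS}. Thus Theorem~\ref{thm:defect} is within two colors of the truth and Theorem~\ref{thm:cluster} is within three; we do not determine the exact values. For totally odd subdivisions we know of no earlier bound other than those for proper colorings.

As in~\cite{GGRSV} and~\cite{KO}, we use small separations to isolate the nearly bipartite parts of the graph. Those arguments spend linearly many colors on the vertices that attach such a part to the rest. We avoid this by setting aside two colors for a largest induced subgraph that is $2$-colorable with clustering $t$. An exchange argument shows that what remains has no large $K_{t-2,m}$ subgraph, and that each large clique minor in it leads to a reducible set of vertices. This brings us to a known theorem on graphs with an excluded minor.

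Section~\ref{sec:survey} recalls the coloring results we need and extends them to precolored graphs. Section~\ref{sec:prelim} develops tools for odd paths and clique minors. We prove our structure theorem in Section~\ref{sec:structure} and deduce Theorems~\ref{thm:defect} and~\ref{thm:cluster} in Section~\ref{sec:coloring}. Section~\ref{sec:conclude} discusses list coloring, other parities, and the remaining gap.

\section{Previous results on improper coloring}\label{sec:survey}
For graphs with no $K_t$ minor, the defective chromatic number is $t-1$ by Edwards, Kang, Kim, Oum, and Seymour~\cite{EKKOS}, and the clustered chromatic number is $t-1$ by Dujmovi\'c, Esperet, Morin, and Wood~\cite{DEMW}. Ossona de Mendez, Oum, and Wood~\cite{OOW} extended the first of these results to graphs with no $K_t$ subdivision. For odd minors, the first linear bound was due to Kawarabayashi~\cite{Kaw08}, and excluded odd minors other than cliques are studied in~\cite{HKOSW}.

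We use the following two results. In both of them the number of colors depends only on the smaller side of an excluded complete bipartite subgraph.

\begin{THM}\label{thm:base}
For all positive integers $s,m,p$ there is $C$ such that every graph with no $K_p$ minor and no $K_{s,m}$ subgraph is
\begin{enumerate}
\item $s$-colorable with defect $C$ \textup{(Ossona de Mendez, Oum, and Wood~\cite{OOW})}, and
\item $(s+2)$-colorable with clustering $C$ \textup{(Liu and Wood~\cite{LWminor})}.
\end{enumerate}
\end{THM}

We need a version with precolored vertices, which follows by gluing many copies of the graph to a standard example. Given a graph $H$ and an integer $N$, put $H^{(0)}=H$, and obtain $H^{(i+1)}$ from $N$ disjoint copies of $H^{(i)}$ by adding a vertex adjacent to all other vertices. In a coloring with defect less than $N$, the color of the added vertex is missing from one of the $N$ copies. By induction, we get the following.
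\begin{equation}\label{eq:rainbow}
\parbox{0.86\textwidth}{For every coloring of $H^{(i)}$ with defect less than $N$, some copy of $H$ is complete to a clique of $i$ added vertices whose colors are distinct and do not appear on that copy.}
\end{equation}

Write $[k]=\{1,\dots,k\}$. A coloring of $G$ \emph{isolates} a set $Y\subseteq V(G)$ if no edge with exactly one end in $Y$ is monochromatic.

\begin{COR}\label{cor:extend}
For all positive integers $s,m,p,b$ there is $C$ such that the following holds for $k\in\{s,s+2\}$. Let $G$ have no $K_p$ minor and no $K_{s,m}$ subgraph. Let $Y$ be a set of at most $b$ vertices such that each vertex outside $Y$ has fewer than $k$ neighbors in $Y$. Then every $f:Y\to[k]$ extends to a coloring $V(G)\to[k]$ that isolates $Y$, and that on $G\setminus Y$ has defect $C$ if $k=s$ and clustering $C$ if $k=s+2$.
\end{COR}

\begin{proof}
Assume first that each vertex outside $Y$ has fewer than $s$ neighbors in $Y$. Let $N$ be large. Let $H$ be a single vertex if $k=s$, and the $N\times N$ triangulated grid if $k=s+2$. Start with $H^{(s-1)}$. For each ordered clique $(y_1,\dots,y_k)$ of $H^{(s-1)}$, add $N$ copies of $G\setminus Y$, and join $y_i$ to the copies of the vertices that have a neighbor in $f^{-1}(i)$. Call the resulting graph $\Gamma$.

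The graph $\Gamma$ is a clique-sum of graphs that arise from a planar graph or from $G\setminus Y$ by adding at most $k$ vertices. So it has no $K_{p+k+4}$ minor. We next bound the number of common neighbors of a set $S$ of $s$ vertices of $\Gamma$. If $S$ meets a copy of $G\setminus Y$, then at most $k$ common neighbors lie outside this copy, and at most $mb^s$ lie inside it because $G$ has no $K_{s,m}$ subgraph. Otherwise, by our assumption, all common neighbors lie in $H^{(s-1)}$. There are at most $s+5$ of them, because $S$ contains either a vertex of a copy of $H$ or two nonadjacent added vertices. These bounds do not depend on $N$. So Theorem~\ref{thm:base} gives a $k$-coloring of $\Gamma$ with defect $C$ or clustering $C$, respectively, where $C$ does not depend on $N$.

Take $N>kC+2$. We claim that some clique of $H^{(s-1)}$ receives all $k$ colors. If $k=s$, this is~\eqref{eq:rainbow}. If $k=s+2$, then by~\eqref{eq:rainbow} it is enough to find a triangle with three colors in a copy of $H$. The unions of the dual cells of the monochromatic components form a closed cover of the square, no member of which meets two opposite sides. By Lebesgue's covering theorem three of them have a common point, and this gives such a triangle.

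Order the clique so that $y_i$ has color $i$. At most $kC$ of the $N$ copies of $G\setminus Y$ attached to $(y_1,\dots,y_k)$ are joined to it by a monochromatic edge. Any other copy carries the required coloring.

It remains to remove the assumption when $k=s+2$. Let $Y_1$ be the set of vertices outside $Y$ with at least $s$ neighbors in $Y$. Let $Y_2$ be the set of vertices outside $Y\cup Y_1$ with at least $s$ neighbors in $Y\cup Y_1$. Both sets have size bounded in terms of $s,m,b$. Give each vertex of $Y_1$ a color that does not appear on its neighbors in $Y$. Delete the edges between $Y_1$ and $Y_2$, and apply the case already proved with $Y\cup Y_1$ in place of $Y$. When the edges are restored, a monochromatic component of $G\setminus Y$ that meets $Y_1$ consists of vertices of $Y_1$ and at most $|Y_2|$ of the previous components. So the clustering is still bounded.
\end{proof}

\section{Preliminaries}\label{sec:prelim}
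For $I\subseteq V(G)$, let $N(I)$ be the set of vertices outside $I$ with a neighbor in $I$, and let $N[I]=I\cup N(I)$. A \emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. Disjoint paths are vertex-disjoint. A \emph{$k$-island} is a nonempty set $I$ in which every vertex has fewer than $k$ neighbors outside $I$. Islands were introduced by Esperet and Ochem~\cite{EO} and developed by Dvo\v{r}\'ak and Norin~\cite{DN}. Our islands may be large, but they will have few neighbors.

\subsection*{Odd paths and odd blocks}
A \emph{$C$-path} is a path whose ends are distinct vertices of $C$. It is \emph{odd} if its length is odd. Every odd $C$-path contains one with no internal vertex in $C$.

\begin{LEM}[Geelen, Gerards, Reed, Seymour, and Vetta~{\cite[Lemma 11]{GGRSV}}]\label{lem:ep}
Let $C\subseteq V(G)$ and $\ell\ge1$. If $G$ does not have $\ell$ disjoint odd $C$-paths, then some set of at most $2\ell-2$ vertices meets all odd $C$-paths.
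\end{LEM}

An \emph{odd block} is a block that is not bipartite. Any two distinct vertices of an odd block are joined in it by paths of both parities.

Suppose that $F$ has no odd $C$-path, and let $O$ be an odd block in a component of $F$ that meets $C$. All paths from $C$ to $O$ first meet $O$ in the same vertex $q(O)$, since otherwise two vertices of $C$ would be joined by paths of both parities. We call $q(O)$ the \emph{root} of $O$. Let $D(O)$ be the vertex set of the component of $F\setminus q(O)$ that contains $O\setminus q(O)$. Then
\[ D(O)\cap C=\emptyset\qquad\text{and}\qquad N_F(D(O))=\{q(O)\}. \]
In a family of such blocks, call $O$ \emph{outermost} if $D(O)$ is maximal under inclusion. Rooting each block tree at a vertex of $C$ shows the following.

\begin{OBS}\label{obs:outer}
Let $Q$ be the set of roots of the outermost blocks of a family. The sets $D(O)$ of the outermost blocks are pairwise disjoint and do not meet $Q$. For each $O$ in the family, every path in $F$ from $C$ to $D(O)$ meets $Q$.
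\end{OBS}

\subsection*{Clique models}
A \emph{$K_p$-model} is a family $\M$ of $p$ disjoint trees, called its \emph{members}, every two of which are joined by an edge. It is \emph{odd} if its members have proper $2$-colorings such that every two members are joined by a monochromatic edge.

Fix a $K_p$-model $\M$ in a graph $F$. A separation $(A,B)$ is \emph{forward} if $B\setminus A$ contains a member of $\M$. In that case $B\setminus A$ contains every member that avoids $A\cap B$. A set $X\subseteq V(F)$ is
\begin{itemize}
\item \emph{$r$-bounded} if $X\subseteq A$ for some forward separation $(A,B)$ of order at most $r$;
\item \emph{free} if it is not $(|X|-1)$-bounded;
\item \emph{small} if $N[X]$ is disjoint from some member of $\M$.
\end{itemize}
A small set $X$ is $|N(X)|$-bounded, and a set $X$ with fewer than $p$ vertices is $|X|$-bounded. When we use these notions in $F\setminus Z$, they refer to the members of $\M$ that avoid $Z$.

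\begin{OBS}\label{obs:free}
\mbox{}
\begin{enumerate}
\item If $r+r'<p$, then the union of an $r$-bounded set and an $r'$-bounded set is $(r+r')$-bounded.
\item If $X$ is free and $2|X|<p$, then every subset of $X$ is free. Moreover, there is a forward separation $(A,B)$ of order $|X|$ with $X\subseteq A$ such that $A'\subseteq A$ for every forward separation $(A',B')$ of order at most $|X|$ with $X\subseteq A'$. In particular, $X\cup\{v\}$ is free for every $v\notin A$.
\end{enumerate}
\end{OBS}

\begin{proof}
Let $(A,B)$ and $(A',B')$ be forward separations with total order less than $p$. Some member avoids $A\cap B$ and $A'\cap B'$. So $(A\cup A',B\cap B')$ and $(A\cap A',B\cup B')$ are forward, and they have the same total order as the original pair. This gives (1), and hence the first assertion of (2). For the second, take a forward separation $(A,B)$ of order $|X|$ with $X\subseteq A$ and $A$ maximal. As $X\subseteq A\cap A'$, the separation $(A\cap A',B\cup B')$ has order at least $|X|$. Hence $(A\cup A',B\cap B')$ has order $|X|$, and $A'\subseteq A$.
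\end{proof}

We call the separation $(A,B)$ in (2) a \emph{closure} of $X$.

We use the bound on the number of important separators (\cite{CLL}; see~\cite[Proposition 8.50 and Theorem 8.51]{Cygan}) in the following form. Given a vertex $e$, a vertex set $M$, and an integer $d$, consider the connected sets $I\ni e$ with $|N(I)|\le d$ and $N[I]\cap M=\emptyset$. Then there are at most $4^d$ such sets with the property that every such set is contained in one of them. Now fix $d+1$ members of $\M$. If $I$ is small and $|N(I)|\le d$, then $N[I]$ misses one of these members. This proves the next lemma.

\begin{LEM}\label{lem:important}
Let $e\in V(F)$ and $d<p$. There is a family of at most $(d+1)4^d$ small sets, each containing $e$ and having at most $d$ neighbors, such that every connected small set $I\ni e$ with $|N(I)|\le d$ is contained in a set of the family.
\end{LEM}

The following is a form of a linkage theorem of Robertson and Seymour~\cite[(5.4)]{RS}. A parity version appears in work of Kawarabayashi, Reed, and Wollan~\cite{KRW}. We include a proof.

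\begin{LEM}\label{lem:route}
Let $X$ be a free set with $3|X|\le p$. Any given disjoint pairs of vertices of $X$ can be joined by disjoint paths with no internal vertex in $X$. If $\M$ is odd, then the parity of each path can be prescribed.
\end{LEM}

\begin{proof}
Let $x=|X|\ge1$. Contract edges of members of $\M$, one at a time, as long as the image of $X$ is not $(x-1)$-bounded. In the resulting graph $F^*$, the image of $X$ is a free set of size $x$. Let $(A,B)$ be a closure of it.

Let $e$ be an edge of a member in $F^*$. Since $e$ could not be contracted, some forward separation $(A',B')$ of $F^*$ of order $x$ has the image of $X$ in $A'$ and both ends of $e$ in $A'\cap B'$. Thus the ends of $e$ lie in $A$. At most $x$ members meet $A$. Hence the family $\M_0$ of the other members has size at least $2x$, and each of its members is a single vertex in $F^*$. By Menger's theorem and freeness, $F^*$ has $x$ disjoint paths from the image of $X$ to these vertices. So $F$ has $x$ disjoint paths from $X$ to distinct members of $\M_0$, each meeting the union of $\M_0$ only in its last vertex.

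At least $x$ members of $\M_0$ are not used by these paths. To join a pair, connect the two members in which its paths end, either directly or through a private unused member. If $\M$ is odd, then these two routes can be taken to use one and two monochromatic edges between members, respectively. All other edges on them are bichromatic, so their lengths have different parities.
\end{proof}

The next lemma is close to a result of Liu and Thomas~\cite{LT} on free sets in tangles. A \emph{$d$-star} is a subgraph $K_{1,d-1}$ with a specified center; thus it has $d$ vertices.

\begin{LEM}\label{lem:stars}
For all positive integers $h,d$ there is $z=z(h,d)$ such that if $p>2hd$ and $X\subseteq V(F)$, then one of the following holds.
\begin{itemize}
\item There are $h$ disjoint $d$-stars with centers in $X$, the union of whose vertex sets is free.
\item There is a set $Z$ of at most $z$ vertices such that every $v\in X\setminus Z$ lies in a connected small set $I\subseteq V(F)\setminus Z$ with $|N(I)\setminus Z|\le d-1$.
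\end{itemize}
\end{LEM}

\begin{proof}
Suppose that the first outcome fails. Take a largest family of fewer than $h$ disjoint $d$-stars with centers in $X$ whose union $U$ is free. Let $(A_0,B_0)$ be a closure of $U$. Obtain $F^+$ from $F$ by adding a vertex $e$ with neighborhood $U$. Let $\mathcal K$ be the family given by Lemma~\ref{lem:important} for $F^+$, $e$, and $hd$. Let $Z$ be the union of $A_0\cap B_0$ and the sets $N(K)$ for $K\in\mathcal K$. Its size is bounded in terms of $h$ and $d$.

Let $v\in X\setminus Z$. If $v$ lies in $A_0$ or in some $K\in\mathcal K$, then we take $I$ to be the component of $F\setminus Z$ containing $v$. So assume otherwise. Then $U\cup\{v\}$ is free. Keep adding to this free set a neighbor of $v$ that lies outside the first side of its closure, as long as there is one. By the choice of $U$, this stops before a $d$-star is complete. We obtain a free set of size at most $|U|+d-1$ whose closure $(A,B)$ has $N[v]\subseteq A$. Moreover $v\notin B$, as otherwise $(A,B\setminus\{v\})$ would contradict freeness.

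Let $K_0$ be the component of $F^+\setminus(A\cap B)$ containing $e$. It is small and $N(K_0)\subseteq A\cap B$. Since $U\subseteq N[K_0]$ and $U$ is free, $|N(K_0)|\ge|U|$. Choose $K\in\mathcal K$ containing $K_0$. Then $N(K_0)\subseteq K\cup Z$. Let $I$ be the component of $F\setminus(Z\cup(A\cap B))$ containing $v$. It lies in $A\setminus B$, so it is small. Since $v\notin K$ and $N(K)\subseteq Z$, the set $N[I]$ is disjoint from $K$. Therefore $N(I)\setminus Z$ is contained in $(A\cap B)\setminus N(K_0)$, which has at most $d-1$ vertices.
\end{proof}

\section{The structure of graphs with no totally odd clique subdivision}\label{sec:structure}
Fix $t\ge3$. We treat the two main theorems together by fixing
\[ (k,s)=(t-1,\,t-1)\qquad\text{or}\qquad (k,s)=(t,\,t-2). \]
The first choice is for defect and the second is for clustering. We will use $k+2$ colors.

A pair $(G,Y)$ is \emph{reduced} if
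\begin{itemize}
\item $G$ has no totally odd $K_t$ subdivision,
\item $Y\subseteq V(G)$ and $|Y|\le t-1$, and
\item $G$ has no $k$-island $I\subsetneq V(G)\setminus Y$ with $|N(I)|\le t-1$.
\end{itemize}
A vertex set is \emph{tame} if it induces a subgraph that is $2$-colorable with clustering $t$.

\begin{OBS}\label{obs:tame}
If every odd block of $G[W]$ has at most $t$ vertices, then $W$ is tame.
\end{OBS}

\begin{proof}
In each component, color one vertex and work outwards block by block. When a block is reached, exactly one of its vertices, say $x$, has a color. If the block is bipartite, color it properly. Otherwise give all its other vertices the color different from that of $x$. Each monochromatic component with an edge then lies in one odd block.
\end{proof}

We first show that a large complete bipartite subgraph lies mostly in a tame set with few neighbors.

\begin{LEM}\label{lem:biclique}
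There is $m_0=m_0(t)$ with the following property. Let $(G,Y)$ be reduced, and let $S$ and $L$ be the sides of a $K_{s,m_0}$ subgraph, with $|S|=s$ and $L\cap Y=\emptyset$. Then there is a tame set $W\subseteq V(G)\setminus Y$ with $|W\cap L|>|N(W)|$.
\end{LEM}

\begin{proof}
Let $n=t^2(3t^2)^t$ and $m_0=2n+6t^2+1$.

Suppose that $G\setminus S$ has $t^2$ disjoint odd $L$-paths. We may assume that they have no internal vertex in $L$. Each of them extends to an odd path between any two vertices of $S$. If $s=t-1$, take as branch vertices $S$ and a vertex of $L$ on none of the paths. If $s=t-2$, take $S$ and the two ends of one of the paths. In both cases we find a totally odd $K_t$ subdivision, a contradiction.

By Lemma~\ref{lem:ep}, there is therefore a set $Z\supseteq S\cup Y$ with $|Z|\le3t^2$ such that $F=G\setminus Z$ has no odd $C$-path, where $C=L\setminus Z$. Consider the odd blocks of $F$ in components that meet $C$. Call such a block $O$ \emph{rich} if $G[D(O)\cup Z]$ has $k-1$ disjoint paths from $O\setminus q(O)$ to $Z$.

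\medskip
(1) \emph{If $O$ is not rich, then $O$ has at most $t$ vertices.}

By Menger's theorem, a set $X$ of at most $k-2$ vertices meets all paths from $O\setminus q(O)$ to $Z$ in $G[D(O)\cup Z]$. Let $I$ be the set of vertices that can be reached from $O\setminus q(O)$ in $G[D(O)\cup Z]\setminus X$. Then $I\subseteq D(O)$ and $N_G(I)\subseteq X\cup\{q(O)\}$, so $|N_G(I)|\le k-1\le t-1$. Also $I$ avoids $Y$ and $C$. As $(G,Y)$ is reduced, $I$ is empty. Hence $V(O)\subseteq X\cup\{q(O)\}$.

\medskip
Let $Q$ be the set of roots of the outermost rich blocks.

\medskip
(2) \emph{There are no $n$ disjoint paths from $C$ to $Q$ in $F$.}

Suppose that there are, and let each of them meet $Q$ only in its last vertex. For each path choose an outermost rich block $O$ whose root is that vertex, and call the union of the path and $D(O)$ a \emph{unit}. By Observation~\ref{obs:outer}, the units are disjoint, and each path avoids the set $D(O)$ of its own unit. For each chosen $O$, fix $k-1$ paths as in the definition of richness, each meeting $O$ and $Z$ only in its ends. There are $t^2$ units for which these paths end in the same set $T\subseteq Z$ of size $k-1$. We use only these units.

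Let $c\in C$ be the first vertex of the path of a unit. By choosing the route inside $O$, we can join $c$ to any vertex of $T$, or join any two vertices of $T$, by a path of either parity with its interior in the unit. Since $c$ is complete to $S$, it follows that each unit can join any $x\in S\cup T$ to any $y\in T\setminus\{x\}$ by a path of either parity.

If $k=t$, let $T'=T$. If $k=t-1$, then $|T|<|S|$, and we let $T'$ consist of $T$ and one vertex of $S\setminus T$. In both cases $|T'|=t-1$. Join each pair in $T'$ by an odd path through a private unit. Let $c$ be the first vertex of a further unit. It is adjacent to all of $T'\cap S$, and it remains to join it to the vertices of $T'\setminus S\subseteq T$. We join one of them to $c$ through the unit of $c$. Since $|S|\ge t-2$, we have $|S\setminus T'|\ge|T'\setminus S|-1$. So each of the others can be reached from $c$ by an edge to a private vertex of $S\setminus T'$, followed by an even path through a private unit. This is a totally odd $K_t$ subdivision with branch vertices $T'\cup\{c\}$, and it uses at most $t^2$ units. This contradiction proves (2).

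\medskip
By Menger's theorem, a set $Z'$ of fewer than $n$ vertices meets all paths from $C$ to $Q$ in $F$. Let $W$ be the union of the components of $F\setminus Z'$ that meet $C$. By Observation~\ref{obs:outer}, $W$ avoids $D(O)$ for every rich block $O$. Each odd block of $G[W]$ lies in an odd block $O$ of $F$ and meets $D(O)$. So $O$ is not rich, and $W$ is tame by (1) and Observation~\ref{obs:tame}. Finally,
\[ |N_G(W)|\le 3t^2+n<m_0-3t^2-n\le|W\cap L|.\qedhere\]
\end{proof}

We turn to clique minors. The next lemma is a variant of the main structural result of Geelen, Gerards, Reed, Seymour, and Vetta~\cite{GGRSV}. We prove it because we need to know how the odd model is placed relative to the given one.

\begin{LEM}\label{lem:parity}
For all positive integers $\ell$ and $p\ge10\ell$ there is $p_0$ with the following property. Let $\M_0$ be a $K_{p_0}$-model in a graph $G$. Then there is a $K_p$-model $\M$ in $G$, using only vertices of members of $\M_0$, such that one of the following holds.
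\begin{enumerate}[\upshape(i)]
\item $G$ has an odd $K_\ell$-model each member of which contains a member of $\M$.
\item There are a set $C$, consisting of one vertex from each member of $\M$, and a set of at most $8\ell$ vertices that meets all odd $C$-paths in $G$.
\end{enumerate}
\end{LEM}

\begin{proof}
Color each member of $\M_0$ properly with colors $1$ and $2$, and fix an edge between every two members. By Ramsey's theorem, there are $2p$ members between which the fixed edges are all monochromatic or all bichromatic. In the first case (i) holds. In the second case, let $H$ be the union of these members and the fixed edges between them. Then $H$ is properly $2$-colored.

Group the $2p$ members in pairs. For $i\in[p]$, let $T_i$ be the tree formed by the $i$th pair and the fixed edge $e_i$ between them, and let $c_i$ be the end of $e_i$ with color $1$. Put $\M=\{T_1,\dots,T_p\}$ and $C=\{c_1,\dots,c_p\}$. By Lemma~\ref{lem:ep}, either (ii) holds or there is a family $\mathcal P$ of $4\ell$ disjoint odd $C$-paths. Choose $\mathcal P$ with as few edges outside $T_1\cup\dots\cup T_p$ as possible.

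\medskip
(1) \emph{If $T_i$ meets a path of $\mathcal P$, then $c_i$ is an end of a path of $\mathcal P$.}

Suppose not. Among the vertices of $T_i$ on paths of $\mathcal P$, let $w$ be nearest to $c_i$ in $T_i$. Say $w$ lies on $P\in\mathcal P$. It divides $P$ into two subpaths of different parities. One of them, followed by the path from $w$ to $c_i$ in $T_i$, is an odd $C$-path. The other subpath leaves $T_i$, and so has an edge outside the trees. This contradicts the choice of $\mathcal P$.

\medskip
Call $T_i$ \emph{intact} if it meets no path of $\mathcal P$. By (1), at least $2\ell$ trees are intact. Form a graph $G^*$ as follows. For each intact tree, subdivide once every edge that leaves it from a vertex of color $2$, and then contract the tree to a single vertex. Let $C^*$ be the set of contracted vertices. Give them color $1$ and give the subdividing vertices color $2$. Then the image $H^*$ of $H$ is properly colored. Moreover, a $C^*$-path with no internal vertex in $C^*$ has the same parity as the corresponding path in $G$, extended inside its two trees to their vertices in $C$.

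\medskip
(2) \emph{$G^*$ has $\ell$ disjoint odd $C^*$-paths.}

Otherwise, by Lemma~\ref{lem:ep}, a set $X$ of at most $2\ell-2$ vertices meets all odd $C^*$-paths. We may replace each subdividing vertex in $X$ by an adjacent vertex of $C^*$. Choose distinct $a,a'\in C^*\setminus X$. Each vertex of $X$ lies on at most one path of $\mathcal P$ and in at most one tree. So some $P\in\mathcal P$, with ends $c_i$ and $c_j$, is such that $P\cup T_i\cup T_j$ avoids $X$.

Both components of $T_i\setminus e_i$ are joined in $H$ to every intact tree, and the same holds for $T_j$. Hence $H^*\setminus X$ has a cycle that passes through $a,e_i,a',e_j$. The vertices $c_i$ and $c_j$ have the same color, and $P$ is odd. So some subpath of $P$, with only its ends on this cycle, has parity different from that of the arcs of the cycle between its ends. The union of the subpath and the cycle is $2$-connected and not bipartite. It contains an odd path from $a$ to $a'$, contrary to the choice of $X$. This proves (2).

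\medskip
We may assume that the paths in (2) have no internal vertex in $C^*$. The $r$th of them corresponds to a tree in $G$ that consists of two intact trees $T_{a_r},T_{b_r}$ and a path between them, and in which $c_{a_r}$ and $c_{b_r}$ are at odd distance. Color this tree properly so that $T_{a_r}$ keeps its colors. Then the colors on $T_{b_r}$ are reversed. For $r\ne r'$, an edge of $H$ between $T_{a_r}$ and $T_{b_{r'}}$ is now monochromatic. So (i) holds.
\end{proof}

The next definition describes a supply of branch vertices for a subdivision. Let $\M$ be a model in a graph $G$, and let $Z\subseteq V(G)$. A \emph{$Z$-hub} consists of a set $J\subseteq Z$ with $|J|\le t-2$ and $t^2$ disjoint $(t-1-|J|)$-stars in $G\setminus Z$, such that
\begin{itemize}
\item the center of each star is adjacent to every vertex of $J$, and
\item the union of the vertex sets of the stars is free in $G\setminus Z$.
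\end{itemize}
This union has at most $t^3-t^2$ vertices.

\begin{LEM}\label{lem:hub}
There is $b=b(t)\ge t$ such that the following holds for every $m$ and every $p$ that is sufficiently large in terms of $t$ and $m$. Let $G$ have no $K_{t-1,m}$ subgraph. Let $Y,Z_0\subseteq V(G)$ with $|Y|\le b$ and $|Z_0|\le25t^3$, and let $\M$ be a $K_p$-model in $G\setminus Y$. Then one of the following holds.
\begin{itemize}
\item $G$ has a $(t-1)$-island $I\subsetneq V(G)\setminus Y$ with $|N(I)|\le b$.
\item $G$ has a $Z$-hub for some $Z\supseteq Z_0$ with $|Z|\le b$.
\end{itemize}
\end{LEM}

\begin{proof}
Let $z_0=25t^3$. For $0\le j\le t-2$, put $h_j=t^2z_j^{\,j}$ and $z_{j+1}=z_j+z(h_j,t-1-j)$, where $z(\cdot,\cdot)$ is from Lemma~\ref{lem:stars}. Let $b=z_{t-1}+t$. Suppose that neither outcome holds.

We construct sets $Z_0\subseteq Z_1\subseteq\dots\subseteq Z_{t-1}$ with $|Z_j|\le z_j$. Given $Z_j$, let $X_j$ be the set of vertices outside $Z_j$ with at least $j$ neighbors in $Z_j$. For $j\le t-2$, apply Lemma~\ref{lem:stars} to $X_j$ in $G\setminus Z_j$, with $h=h_j$ and $d=t-1-j$. If it gives $h_j$ stars, then the centers of some $t^2$ of them are complete to the same $j$-subset of $Z_j$, and we have a $Z_j$-hub. So it gives a set, which we add to $Z_j$ to obtain $Z_{j+1}$. Every $v\in X_j\setminus Z_{j+1}$ then lies in a connected set $I_v\subseteq V(G)\setminus Z_{j+1}$ that is small in $G$ and satisfies
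\[ |N(I_v)\setminus Z_{j+1}|\le t-2-j. \]
In particular $|N(I_v)|\le b$.

If $I_v$ avoids $X_{j+1}$, then each of its vertices has at most $j+(t-2-j)=t-2$ neighbors outside $I_v$. Being small, $I_v$ misses a vertex of $G\setminus Y$. As the first outcome fails, we conclude that every $I_v$ meets $X_{j+1}\cup Y$.

We show by downward induction that $X_j$ is $r_j$-bounded in $G$, for some $r_j$ depending only on $t$ and $m$. As $G$ has no $K_{t-1,m}$ subgraph, we can take $r_{t-1}=mb^{t-1}$. Suppose that $X_{j+1}$ is $r_{j+1}$-bounded. Then $X_{j+1}\cup Y\subseteq A$ for a forward separation $(A,B)$ of order at most $r_{j+1}+b$. If $v\in X_j\setminus(Z_{j+1}\cup A)$, then the connected set $I_v$ meets $A\cap B$. Apply Lemma~\ref{lem:important} with $d=b$ to each vertex of $A\cap B$. It shows that all these vertices $v$ are covered by at most $(r_{j+1}+b)(b+1)4^b$ sets, each of which is $b$-bounded. By Observation~\ref{obs:free}, we can take
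\[ r_j=b+(r_{j+1}+b)\bigl(1+b(b+1)4^b\bigr). \]
But $X_0=V(G)\setminus Z_0$. So $V(G)$ is $(r_0+b)$-bounded, which is impossible.
\end{proof}

The following two lemmas combine a hub with each of the two outcomes of Lemma~\ref{lem:parity}. From now on let $\ell=3t^3$.

\begin{LEM}\label{lem:oddcase}
Let $\M$ be a $K_p$-model in $G$, and suppose that $G$ has a $Z$-hub, where $p>|Z|+t^3$. If $G$ has an odd $K_\ell$-model each member of which contains a member of $\M$, then $G$ has a totally odd $K_t$ subdivision.
\end{LEM}

\begin{proof}
Let $J$ be the set in the hub, let $j=|J|$, and let $X$ be the union of the stars. At least $\ell-t\ge3|X|$ members of the odd model avoid $J$. We claim that $X$ is free in $G\setminus J$ with respect to them. Otherwise $G\setminus J$ has a separation $(A,B)$ of order less than $|X|$ such that $X\subseteq A$ and $B\setminus A$ contains a member of $\M$. Then $B\setminus A$ also contains a member of $\M$ that avoids $Z$. Restricting $(A,B)$ to $G\setminus Z$ contradicts the definition of a hub.

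Take as branch vertices $J$ and the centers $v_1,\dots,v_{t-j}$ of $t-j$ stars. Each $v_i$ is adjacent to all of $J$. The star of $v_i$ has $t-1-j$ vertices, and we assign one of them to each $v_{i'}$ with $i'\ne i$. For each pair $i,i'$ we ask for a path between the two assigned vertices, with the parity that makes its extension to $v_i$ and $v_{i'}$ odd. For each pair of vertices of $J$ we ask for an odd path between the centers of two further stars, and we extend it by two edges to that pair. This needs at most $t^2$ stars. Lemma~\ref{lem:route}, applied in $G\setminus J$, provides all these paths.
\end{proof}

\begin{LEM}\label{lem:evencase}
Let $(G,Y)$ be reduced, and let $Z\supseteq Y$. Let $\M$ be a $K_p$-model in $G$, with $p$ sufficiently large in terms of $t$ and $|Z|$. Suppose that $G$ has a $Z$-hub, and that $G\setminus Z$ has no odd $C$-path, where $C$ consists of one vertex from each member of $\M$ that avoids $Z$. Then there is a set $W\subseteq V(G)\setminus Z$ such that $G[W]$ is bipartite and $W$ contains more than $|N(W)|$ members of $\M$.
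\end{LEM}

\begin{proof}
Let $F=G\setminus Z$. Let $J$ be the set in the hub, and let $X$ be the union of its stars. Freeness and boundedness refer to $F$. Consider the odd blocks $O$ in the component of $F$ that contains $C$. The set $D(O)$ avoids $Y$ and $C$, and its neighbors in $G$ lie in $Z\cup\{q(O)\}$. Since $(G,Y)$ is reduced and $k\ge t-1$, there is a set $T\subseteq Z$ for which one of the following holds.
\begin{enumerate}[(a)]
\item $|T|=t-1$, and every vertex of $T$ has a neighbor in $D(O)$.
\item $|T|=t-2$, and some vertex $u(O)\in D(O)$ is adjacent to all of $T\cup\{q(O)\}$.
\end{enumerate}
Choose one such $T$ and call it the \emph{type} of $O$. In both cases, $q(O)$ is joined to each vertex of $T$ by paths of both parities with their interiors in $D(O)$. In case (b), $u(O)$ belongs to the block $O$, so it is joined to $q(O)$ in $O$ by paths of both parities.

Let $Q$ be the set of roots of the outermost odd blocks, and let $Q_T$ be the set of roots of those of type $T$.

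\medskip
(1) \emph{Each set $Q_T$ is $2t^3$-bounded.}

Suppose not. Remove from $Q_T$ the root of each outermost block $O$ such that $D(O)$ meets $X$. By Observation~\ref{obs:outer}, at most $|X|\le t^3-t^2$ roots are removed. So what remains is not $t^3$-bounded. By Observation~\ref{obs:free}(2), we can add $t^2$ of the remaining roots to $X$, one at a time, to obtain a free set $X'$. Let these roots be $q_i=q(O_i)$ for $i\in[t^2]$, where $O_i$ is outermost and has type $T$. The sets $D(O_i)$ are pairwise disjoint and avoid $X'$.

By Lemma~\ref{lem:route}, any disjoint pairs in $X'$ can be joined by disjoint paths in $F$ with no internal vertex in $X'$. These paths avoid each $D(O_i)$, because $q_i$ is its only neighbor in $F$. So a path that ends at $q_i$ can be continued through $D(O_i)$ to any vertex of $T$, with either parity. In particular, any two vertices of $T$ can be joined by an odd path using two of the blocks $O_i$. We do this for all pairs in $T$, with different blocks for different pairs.

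In case (b), we also ask for a path between the roots of two further blocks $O$ and $O'$, and extend it to an odd path from $u(O)$ to $u(O')$. We obtain a totally odd $K_t$ subdivision with branch vertices $T\cup\{u(O),u(O')\}$.

In case (a), let $v$ be the center of a star of the hub. It is adjacent to all of $T\cap J$. We join it to the vertices of $T\setminus J$ as follows. Each of the $t-1-|J|$ vertices of the star of $v$ is the end of a path from $v$ of length $0$ or $1$. For each $y\in J\setminus T$, there is a path of length $2$ from $v$ through $y$ to the center of a private further star. This gives
\[ t-1-|J|+|J\setminus T|=|T\setminus J| \]
paths from $v$ to distinct vertices of $X$, which share only $v$. We ask for paths from these vertices to the roots of further blocks, and continue them to the distinct vertices of $T\setminus J$ so that all lengths are odd. We obtain a totally odd $K_t$ subdivision with branch vertices $T\cup\{v\}$.

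In each case at most $(t-1)^2$ blocks are used. This contradiction proves (1).

\medskip
There are at most $2^{|Z|}$ types. So $Q\subseteq A$ for a forward separation $(A,B)$ of $F$ of order at most $r=2^{|Z|+1}t^3$. Let $W$ be the component of $F\setminus(A\cap B)$ that contains the members of $\M$ lying in $B\setminus A$. It meets $C$ and avoids $Q$. By Observation~\ref{obs:outer}, it avoids every $D(O)$, and so $G[W]$ has no odd cycle. Finally, $|N_G(W)|\le|Z|+r$, whereas $W$ contains at least $p-|Z|-r$ members of $\M$.
\end{proof}

We can now state our structure theorem.

\begin{THM}\label{thm:structure}
There are integers $m$, $p_0$, and $b\ge t$, depending only on $t$, such that for every reduced pair $(G,Y)$ there is a tame set $R\subseteq V(G)\setminus Y$ with the following properties.
\begin{enumerate}
\item $G\setminus R$ has no $K_{s,m}$ subgraph.
\item Let $G'$ be an induced subgraph of $G\setminus R$, and let $Y\cap V(G')\subseteq Y'\subseteq V(G')$ with $|Y'|\le b$. If $G'\setminus Y'$ has a $K_{p_0}$ minor, then $G'$ has a $(t-1)$-island $I\subsetneq V(G')\setminus Y'$ with $|N_{G'}(I)|\le b$.
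\end{enumerate}
\end{THM}

\begin{proof}
Let $m=m_0+t$, where $m_0$ is from Lemma~\ref{lem:biclique}, and let $b$ be from Lemma~\ref{lem:hub}. Choose $p\ge10\ell$ large enough for Lemma~\ref{lem:hub}, and for Lemmas~\ref{lem:oddcase} and~\ref{lem:evencase} whenever $|Z|\le b+25t^3$. Let $p_0$ be given by Lemma~\ref{lem:parity}.

Let $R$ be a largest tame subset of $V(G)\setminus Y$. If $W\subseteq V(G)\setminus Y$ is tame, then so is $W\cup(R\setminus N[W])$. Comparing the size of this set with $|R|$ gives
\begin{equation}\label{eq:exchange}
|W\setminus R|\le|N_G(W)|\qquad\text{for every tame set } W\subseteq V(G)\setminus Y.
\end{equation}
Property (1) follows from~\eqref{eq:exchange} and Lemma~\ref{lem:biclique}.

To prove (2), take a $K_{p_0}$-model in $G'\setminus Y'$ and apply Lemma~\ref{lem:parity} to it \emph{in $G$}. We get a $K_p$-model $\M$ in $G'\setminus Y'$ for which (i) or (ii) holds. In case (i), let $X=\emptyset$. In case (ii), let $X$ be the set of at most $8\ell=24t^3$ vertices that meets all odd $C$-paths.

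Since $s\le t-1$, the graph $G'$ has no $K_{t-1,m}$ subgraph. Apply Lemma~\ref{lem:hub} to $G'$, $Y'$, and $\M$, with $Z_0=(X\cup Y)\cap V(G')$. If it gives an island, we are done. Otherwise $G'$ has a $Z'$-hub with $Z_0\subseteq Z'\subseteq V(G')$ and $|Z'|\le b$. Put $Z=Z'\cup X\cup Y$. Then $G'\setminus Z'$ is an induced subgraph of $G\setminus Z$, and the same members of $\M$ lie in both graphs. So a set that is free in $G'\setminus Z'$ is free in $G\setminus Z$, and our hub is a $Z$-hub of $G$.

In case (i), Lemma~\ref{lem:oddcase} gives a totally odd $K_t$ subdivision, a contradiction. In case (ii), Lemma~\ref{lem:evencase} gives a tame set $W\subseteq V(G)\setminus Y$ containing more than $|N_G(W)|$ members of $\M$. These members are disjoint from $R$, contrary to~\eqref{eq:exchange}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:defect} and~\ref{thm:cluster}}\label{sec:coloring}
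We keep $t$, $k$, and $s$ as in Section~\ref{sec:structure}, and take $m$, $p_0$, and $b$ from Theorem~\ref{thm:structure}. Note that $k=s$ for the first choice of $(k,s)$, and $k=s+2$ for the second. Let $C\ge t$ be at least the constant that Corollary~\ref{cor:extend} gives for $s$, $m$, $p_0+b$, and $b$.

A coloring of $G$ is \emph{good for $(G,Y)$} if it isolates $Y$ and, on $G\setminus Y$, has defect $C$ when $k=t-1$ and clustering $C$ when $k=t$. Good colorings can be glued in the following way.

\begin{OBS}\label{obs:glue}
Let $I\subseteq V(G)\setminus Y$. If a coloring of $G$ restricts to colorings that are good for $(G\setminus I,Y)$ and for $(G[N[I]],N(I))$, then it is good for $(G,Y)$.
\end{OBS}

Indeed, no edge leaving $I$ is monochromatic. So each monochromatic component of $G\setminus Y$ lies in $I$ or avoids $I$.

\begin{LEM}\label{lem:precolor}
Let $G$ have no totally odd $K_t$ subdivision. Let $Y$ be a set of at most $t-1$ vertices such that each vertex outside $Y$ has fewer than $k$ neighbors in $Y$. Then every $f:Y\to[k+2]$ extends to a coloring $V(G)\to[k+2]$ that is good for $(G,Y)$.
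\end{LEM}

\begin{proof}
We use induction on $|V(G)\setminus Y|$. Suppose that $G$ has a $k$-island $I\subsetneq V(G)\setminus Y$ with $|N(I)|\le t-1$. Apply the induction hypothesis first to $(G\setminus I,Y)$ and $f$, and then to $(G[N[I]],N(I))$ and the colors just given to $N(I)$. Observation~\ref{obs:glue} completes this case.

We may therefore assume that $(G,Y)$ is reduced. Let $R$ be given by Theorem~\ref{thm:structure}.

\medskip
\noindent\textbf{Claim.} \emph{Let $G'$ be an induced subgraph of $G\setminus R$, and let $Y\cap V(G')\subseteq Y'\subseteq V(G')$ with $|Y'|\le b$. Suppose that each vertex of $G'\setminus Y'$ has fewer than $k$ neighbors in $Y'$. Then every map $Y'\to[k]$ extends to a coloring $V(G')\to[k]$ that is good for $(G',Y')$.}

\medskip
We prove the claim by induction on $|V(G')\setminus Y'|$. If $G'\setminus Y'$ has no $K_{p_0}$ minor, then $G'$ has no $K_{p_0+b}$ minor. It also has no $K_{s,m}$ subgraph, so Corollary~\ref{cor:extend} applies. Otherwise Theorem~\ref{thm:structure}(2) gives a $(t-1)$-island $I\subsetneq V(G')\setminus Y'$ of $G'$ with $|N_{G'}(I)|\le b$. This set avoids $Y$, and it is a $k$-island because $k\ge t-1$. Apply the induction hypothesis to $(G'\setminus I,Y')$ and then to $(G'[N_{G'}[I]],N_{G'}(I))$, and use Observation~\ref{obs:glue}. This proves the claim.

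\medskip
Since $|Y|\le t-1\le k$, we may rename the colors so that $f(Y)\subseteq[k]$. By the claim, $f$ extends to a coloring of $G\setminus R$ with colors in $[k]$ that is good for $(G\setminus R,Y)$. As $R$ is tame, we can color $G[R]$ with the colors $k+1$ and $k+2$ and with clustering $t\le C$. The resulting coloring is good for $(G,Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Apply Lemma~\ref{lem:precolor} with $(k,s)=(t-1,t-1)$ and $Y=\emptyset$. It gives a $(t+1)$-coloring with defect $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Apply Lemma~\ref{lem:precolor} with $(k,s)=(t,t-2)$ and $Y=\emptyset$. It gives a $(t+2)$-coloring with clustering $C$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}
\subsection{List coloring}
Neither theorem has a list version. Complete bipartite graphs contain no totally odd $K_3$ subdivision, and by a theorem of R.~J. Kang~\cite{RKang}, no fixed list size allows all of them to be colored with bounded defect. This was observed for odd minors in~\cite{KO}.

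\subsection{Other parities}
The bounds of Kang and Oum~\cite{KO} remain valid when the excluded clique minor has an arbitrary signature. Theorem~\ref{thm:cluster} does not extend in this way. A subdivision is \emph{totally even} if all its linking paths have even length.

\begin{PROP}\label{prop:even}
For $t\ge6$, the clustered chromatic number of the class of graphs with no totally even $K_t$ subdivision is at least $t+\lfloor(t-2)/4\rfloor$.
\end{PROP}

\begin{proof}
Let $a=\lfloor(t-2)/4\rfloor$, and fix $C$. Alon, Ding, Oporowski, and Vertigan~\cite{ADOV} constructed a graph $H$ of maximum degree $4a-2\le t-4$ that is not $a$-colorable with clustering $C$. Let $G=H^{(t-1)}$ with $N=C$. By~\eqref{eq:rainbow}, $G$ is not $(t-1+a)$-colorable with clustering $C$.

Suppose that $G$ has a totally even $K_t$ subdivision. No two of its branch vertices are separated by $t-2$ other vertices. Among any $t$ added vertices of $G$, two are nonadjacent and are separated in this way. So some branch vertex lies in a copy of $H$. Let $S$ be the set of the $t-1$ added vertices that are complete to this copy. For the same reason, every branch vertex lies in $S$ or in a copy of $H$ that is complete to $S$.

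Let $r\ge1$ be the number of branch vertices outside $S$. Then exactly $r-1$ vertices of $S$ are not branch vertices. At each of the $r$ branch vertices outside $S$, at least three linking paths start with an edge to $S$. The other end of such an edge is an internal vertex of its path, since the path has even length. Each internal vertex accounts for at most two of these edges. So $3r\le2(r-1)$, a contradiction.
\end{proof}

\subsection{The remaining gap}
For graphs with no totally odd $K_t$ subdivision, the defective chromatic number is now known to lie between $t-1$ and $t+1$, and the clustered chromatic number between $t-1$ and $t+2$. We expect that both equal $t-1$. Our proof cannot show this as it stands, because within each reduced pair the two colors of $R$ are used nowhere else. We have also made no attempt to optimize the defect or the clustering. The bounds that the proof gives are very large, and we do not know whether they can be made polynomial in $t$.

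\end{document}
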